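\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title[Lines on $p$--adic complete intersections]{The average number of lines on a $p$--adic complete intersection of arbitrary multidegree}
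\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the expected number of lines on a random complete intersection in $p$--adic projective space, for every multidegree for which the generic number of lines is finite and nonzero. The expectation is a rational function of the cardinality $q$ of the residue field. One function serves for all $p$--adic fields, with no exceptional primes, and it is invariant under $q\mapsto 1/q$. We compute it by an explicit finite recursion in general, and in closed form when the degrees differ by at most one. As an application we give its value for the Calabi--Yau threefolds of types $(2,4)$, $(3,3)$, $(2,2,3)$ and $(2,2,2,2)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generic counts and average counts}
Let $f_1,\dots,f_\nu$ be forms of degrees $d_1,\dots,d_\nu$ in $n+1$ variables. The lines in $\PP^n$ form a variety of dimension $2(n-1)$, and the vanishing of $f_j$ on a line amounts to $d_j+1$ equations. When
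\begin{equation}\label{eq:codim}
\sum_{j=1}^{\nu}(d_j+1)=2(n-1),
\end{equation}
the generic complete intersection $Z(f_1,\dots,f_\nu)\subset\PP^n$ contains finitely many lines \cite{DebarreManivel}. Over $\mathbb{C}$ their number is a Chern number, which Schubert calculus computes for every multidegree.

Over the real or the $p$--adic numbers the count varies with the equations, and its average takes the place of the Chern number. The real problem was studied by Basu, Lerario, Lundberg and Peterson \cite{BLLP}, and the $p$--adic one by Ait El Manssour and Lerario \cite{AEML}. The purpose of this paper is to compute the $p$--adic average in the same generality as the complex count.

\begin{example}\label{ex:known}
Take the coefficients of the $f_j$ independent and uniform in $\Z_p$. It is proved in \cite{AEML} that the average tends to $1$ as $p\to\infty$, and its exact value is found in the two smallest cases. It is $1$ for two quadrics in $\PP^4$, and
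\[
\frac{(p^3-1)(p^2+1)}{p^5-1}
\]
for a cubic surface. These are the only surfaces satisfying \eqref{eq:codim}. In both computations the relevant Jacobian determinant is a quadratic form in the maximal minors of a smaller matrix.
\end{example}

\begin{remark}
Random $p$--adic systems with finitely many zeroes were studied by Evans \cite{Evans} and by Kulkarni and Lerario \cite{KL}. For one polynomial in one variable, finer statistics are known from Caruso \cite{Caruso} and from Bhargava, Cremona, Fisher and Gajovi\'c \cite{BCFG}. The latter authors also found rational functions invariant under $p\mapsto1/p$. Integral geometry over general $p$--adic fields is developed in \cite{BKL}, and lines on $p$--adic cubic surfaces are studied further in \cite{AEKR}.
\end{remark}

\subsection{The $p$--adic count}
Let $K$ be a finite extension of $\Qp$, with ring of integers $\OO$ and residue field $\Fq$. Throughout the paper
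\[
x=q^{-1}.
\]
The coefficients of $f_1,\dots,f_\nu$ are independent and distributed according to the Haar probability measure on $\OO$. We write $\mathcal N$ for the number of lines defined over $K$ on $Z(f_1,\dots,f_\nu)$. We assume \eqref{eq:codim}, and also that all $d_j\ge2$, since a random linear equation only lowers $n$ by one. Put
\[
d=\max_j d_j,\qquad m=n-1-\nu,\qquad r_e=\sum_{j=1}^\nu\max(d_j-e+1,\,0).
\]
The complete intersection has dimension $m+1$, and \eqref{eq:codim} says that $r_2=2m$.

\begin{theorem}\label{thm:main}
For every multidegree $(d_1,\dots,d_\nu)$ there is a polynomial $P$ with integer coefficients such that, for every prime $p$ and every finite extension $K$ of $\Qp$,
\[
\E\,\mathcal N=R(x),\qquad\text{where}\quad
R(x)=\frac{P(x)}{\displaystyle\prod_{e=2}^{d}\ \prod_{i=0}^{r_e-1}\bigl(1-x^{e(m+1)-1-i}\bigr)}.
\]
The rational function $R$ satisfies $R(1/x)=R(x)$. It is given by the explicit formula \eqref{eq:answer}, which consists of $d-1$ steps of a recursion involving only finite sums and Gaussian binomial coefficients.
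\end{theorem}

\begin{remark}
The expectation is a special value of an Igusa zeta function. General theory \cite{Denef} expresses such a value, for large $p$, through the numbers of $\Fq$--points of the strata of a resolution of singularities. These numbers need not be polynomial in $q$, and small primes usually behave differently. Theorem \ref{thm:main} says that neither phenomenon affects the count of lines. We prove this for the whole zeta function, that is, for the law of the valuation of the Jacobian determinant.
\end{remark}

If the degrees are nearly equal, a single closed formula is available. We write $\gb ab$ for the Gaussian binomial coefficient in $q$, taken to be $0$ unless $0\le b\le a$, and we set
\[
\eps(j)=(-1)^jq^{j(j-1)/2}.
\]
For $b\geq1$ let $\gamma_k(a,b)=\gb{k-a}{b-a}\gb{b-1}{a}$. Let $\gamma_k(0,0)=1$ and $\gamma_k(a,0)=0$ for $a>0$. Define
\begin{equation}\label{eq:Nh}
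N_h=\sum_{a,b}\ \prod_{i=1}^\nu\gamma_{d_i}(a_i,b_i)\prod_{i<j}q^{a_i(d_j-1-a_j)+(b_i-2a_i)(d_j-b_j)},
\end{equation}
where $a,b\in\Z_{\ge0}^\nu$ satisfy $\sum a_i=h$ and $\sum b_i=n-1$.

\begin{theorem}\label{thm:balanced}
If $|d_i-d_j|\le1$ for all $i,j$, then
\[
\E\,\mathcal N=\frac{(1-x^{m+1})(1-x^{m+2})(1-x^{n})(1-x^{n+1})}{(1-x^2)(1-x^{m+n})(1-x^{m+n+1})}
\sum_{h=0}^{2m}\frac{\eps(h)}{1-x^{h+1}}\cdot\frac{N_h}{N_0}.
\]
\end{theorem}

The first cases beyond Example \ref{ex:known} are Calabi--Yau threefolds. Those of types $(2,2,2,2)$, $(2,2,3)$, $(3,3)$ and $(2,4)$ contain respectively $512$, $720$, $1053$ and $1280$ complex lines \cite{LT}.

\begin{theorem}\label{thm:CY}
For these four multidegrees, $\E\,\mathcal N-1$ is as follows:
\begin{align*}
(2,2,2,2):&\quad \frac{x^2-x^3}{1-x^5},\\
(2,2,3):&\quad \frac{x^2-x^3+x^5-x^6}{1-x^8},\\
(3,3):&\quad \frac{x^2-x^3+x^4-x^6-x^9+x^{11}-x^{12}+x^{13}}{(1-x^7)(1-x^8)},\\
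(2,4):&\quad \frac{x^2-x^3+x^4-x^5+x^8-2x^9+x^{10}-x^{13}+x^{14}-x^{15}+x^{16}}{(1-x^7)(1-x^{11})}.
\end{align*}
\end{theorem}

The last function has poles at the primitive eleventh roots of unity, which the expression in Theorem \ref{thm:balanced} cannot have when $m=2$ and $n=5$. So the hypothesis on the degrees in that theorem is needed. Its proof rests on a transversality property of the Jacobian matrix modulo $p$, and Theorem \ref{thm:main} requires a different argument.

\subsection{The method}
We start from the Kac--Rice formula of \cite{AEML}, which reduces the problem to a random determinant. We expand the absolute value of this determinant as a sum over the finite submodules of a kernel, as in the moment method for random $p$--adic matrices \cite{Wood}. The result is a weighted sum over finite modules of binary forms with coefficients in $K/\OO$.

The Koszul complex of two variables then allows us to lower the degree of all these forms by one. This does not preserve the class of sums over single modules. The main observation is that it does preserve the class of sums over \emph{chains} $H_1\subset\dots\subset H_e$ with $H_e/H_1$ killed by a uniformizer, provided the chain is allowed to grow by one term. After $d-1$ steps no forms are left, and the sum has a single term.

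\begin{remark}
The descent in degree is a version over $\OO$ of the reflection functors of Bernstein, Gelfand and Ponomarev \cite{BGP} for the Kronecker quiver. Sz\'ant\'o \cite{Szanto} used these functors to count subrepresentations over finite fields. Our sums are weighted relatives of the zeta functions of integral quiver representations of Lee and Voll \cite{LV}. Those are not uniform in $p$ in general, even for the Kronecker quiver; for uniformity results on forest quivers see \cite{LMV}.
\end{remark}

\begin{remark}
Our results concern lines. For linear spaces of dimension $k\ge2$ the Koszul complex is longer and the descent is not available. We do not know whether the expectation is always a rational function of $q$ in that case.
\end{remark}

\section{Preliminaries}

\subsection{Notation and four counting formulas}
Let $\varpi$ be a uniformizer of $\OO$, let $v$ be the valuation with $v(\varpi)=1$, and put $|\cdot|=x^{v(\cdot)}$. A bar denotes reduction modulo $\varpi$. For an $\OO$--module $H$ we write $\ell(H)$ for its length and $H[\varpi]$ for its $\varpi$--torsion. If $H$ is finite, $\rk H=\dim H/\varpi H=\dim H[\varpi]$. The letter $t$ denotes a real number in $(0,1)$, and $t^\infty=0$. We use the notation $(z;y)_r=\prod_{i=0}^{r-1}(1-y^iz)$.

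The $q$--binomial theorem states that
\begin{equation}\label{eq:qbin}
\sum_j\eps(j)\gb rj z^j=(z;q)_r .
\end{equation}
For $z=1$ it shows that the sum of $\eps(\dim Y)$ over all subspaces $Y$ of an $\Fq$--vector space is $0$, unless the space is zero.

Fix a flag in an $\Fq$--vector space, with successive quotients of dimensions $\beta_1,\dots,\beta_e$. The number of subspaces on which the induced flag has successive quotients of dimensions $z_1,\dots,z_e$ is
\begin{equation}\label{eq:flag}
F(\beta,z)=q^{\sum_{i<j}(\beta_i-z_i)z_j}\prod_{i=1}^e\gb{\beta_i}{z_i}.
\end{equation}

Let $N$ be a finite submodule of $(K/\OO)^r$. Hey's formula for the zeta function of a lattice (see \cite[Section 1.1]{LV}) gives, for $|u|<q^{1-r}$,
\begin{equation}\label{eq:hey}
\sum_{H\supset N,\ H\text{ finite}}u^{\ell(H/N)}=\frac1{(u;q)_r}.
\end{equation}

Finally, let $M$ be a uniform $a\times b$ matrix over $\OO$ with $a\ge b$. It has rank $b$ almost surely. Let $\kappa(M)$ be the length of the torsion of its cokernel, which is also the minimal valuation of its maximal minors. Then
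\begin{equation}\label{eq:matrix}
\E\,t^{\kappa(M)}=\prod_{i=a-b+1}^{a}\frac{1-x^i}{1-x^it}.
\end{equation}
Indeed, the valuation of the first column has generating function $(1-x^a)/(1-x^at)$. Modulo the saturation of that column, the remaining columns form an independent uniform matrix of size $(a-1)\times(b-1)$.

\subsection{Modules of binary forms}
For $e\ge0$ put
\[
S_e=\bigoplus_{j=1}^\nu\OO[y_0,y_1]_{(d_j-e)},\qquad T_e=S_e\otimes_\OO K/\OO,
\]
where forms of negative degree are zero. The rank of $S_e$ is $r_e$. In particular
\[
r_0=2(n-1),\qquad r_1=m+n-1,\qquad r_2=2m,\qquad r_{d+1}=0.
\]
For $e\ge1$ we have the exact Koszul sequence
\begin{equation}\label{eq:koszul}
0\to S_{e+1}\xrightarrow{\ \iota\ }S_e^2\xrightarrow{\ \sigma\ }S_{e-1},\qquad
\iota(h)=(y_1h,-y_0h),\quad\sigma(g,g')=y_0g+y_1g'.
\end{equation}
The image of $\sigma$ is a direct summand, and is all of $S_0$ when $e=1$. Hence the sequence remains exact after tensoring with $K/\OO$.

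For a submodule $H\subset T_e$ define
\[
H^+=y_0H+y_1H\subset T_{e-1},\qquad H^-=\{h\in T_{e+1}\mid y_0h,\,y_1h\in H\}.
\]
By \eqref{eq:koszul} the sequence $0\to H^-\to H^2\to H^+\to0$ is exact. Multiplication by $y_0$ is injective on $T_e$. So for finite $H\subset T_e$ and any $G\subset T_{e+1}$ we have
\begin{equation}\label{eq:pm}
G\subset H^-\iff G^+\subset H,\qquad \ell(H^+)=2\ell(H)-\ell(H^-),\qquad\ell(H^+)\ge\ell(H).
\end{equation}

\subsection{Counting lines with a random determinant}
Let $F:\OO^{n-1}\to S_1$ be a uniform linear map and set
\[
J=\sigma\circ(F\oplus F):\OO^{2(n-1)}\to S_0 .
\]
The next statement is the Kac--Rice formula of \cite{AEML} for lines. It is stated there for $\Qp$, so we recall the argument.

\begin{proposition}\label{prop:KR}
We have $\E\,\mathcal N=\mu\cdot\E|\det J|$, where $\mu=\dfrac{(1-x^n)(1-x^{n+1})}{(1-x)(1-x^2)}$.
\end{proposition}

\begin{proof}
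There are $q^{2(n-1)}\mu$ lines in $\PP^n$ over $\Fq$. The corresponding residue classes of $K$--lines are permuted transitively by $\mathrm{GL}_{n+1}(\OO)$, which preserves the law of $f=(f_1,\dots,f_\nu)$. Write $X_0,\dots,X_n$ for the coordinates. The lines
\[
X_0=y_0,\quad X_1=y_1,\quad X_a=A_{a0}y_0+A_{a1}y_1\quad(2\le a\le n),\qquad A\in\OO^{(n-1)\times2},
\]
make up $q^{2(n-1)}$ of these classes. If $\psi(A)\in S_0$ is the restriction of $f$ to such a line, it follows that $\E\,\mathcal N=\mu\cdot\E\,\#\psi^{-1}(0)$.

Adding to $f$ a fixed tuple of integral forms in $X_0,X_1$ preserves its law and translates $\psi$ by an arbitrary element of $S_0$. By the change of variables formula \cite{Evans,BKL},
\[
\E\,\#\psi^{-1}(0)=\E\int_{S_0}\#\psi^{-1}(g)\,dg=\E\int|\det D\psi(A)|\,dA .
\]
The substitution $X_a\mapsto X_a+A_{a0}X_0+A_{a1}X_1$ shows that $D\psi(A)$ has the same law as $D\psi(0)$. Finally $D\psi(0)=J$, where the columns of $F$ are the restrictions of $\partial f/\partial X_2,\dots,\partial f/\partial X_n$ to the line $A=0$.
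\end{proof}

\subsection{From the Jacobian to a block Hankel matrix}
Let $C:S_1\to\OO^m$ be a uniform linear map, and put
\[
\Theta=(C\oplus C)\circ\iota:S_2\to\OO^{2m},\qquad Z(t)=\E\,t^{v(\det\Theta)}.
\]
Thus $Z(q^{-s})$ is the Igusa zeta function of $\det\Theta$, a form of degree $2m$ with integer coefficients in the entries of $C$.

For a direct summand $U\subset S_1$ of rank $n-1$ let $\theta(U)=\ell\bigl(S_0/\sigma(U^2)\bigr)$. Since $S_0=S_1^2/\iota(S_2)$, we also have
\begin{equation}\label{eq:theta}
\theta(U)=\ell\bigl(\operatorname{coker}(S_2\xrightarrow{\ \iota\ }(S_1/U)^2)\bigr).
\end{equation}
Let $Z_*(t)=\E\,t^{\theta(U)}$, where $U$ has the $\mathrm{GL}(S_1)$--invariant law. The following comparison is an instance of Igusa's castling relation; see \cite{Loeser}.

\begin{proposition}\label{prop:castling}
We have
\[
Z(t)=Z_*(t)\prod_{i=n}^{m+n-1}\frac{1-x^i}{1-x^it^2},\qquad
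\E\,t^{v(\det J)}=Z(t)\prod_{i=m+1}^{n-1}\frac{1-x^i}{1-x^it^2}.
\]
Consequently
\begin{equation}\label{eq:EZ}
\E\,\mathcal N=\frac{(1-x^{m+1})(1-x^{m+2})}{(1-x)(1-x^2)}\,Z(x).
\end{equation}
\end{proposition}

\begin{proof}
Almost surely $U=\ker C$ is a direct summand of rank $n-1$. By \eqref{eq:theta}, $v(\det\Theta)=\theta(U)+2\kappa(C^{\mathsf T})$. The group $\mathrm{GL}(S_1)$ preserves the law of $C$ and the value of $\kappa$, and it acts transitively on the summands. So $U$ has the invariant law and is independent of $\kappa(C^{\mathsf T})$. The first formula now follows from \eqref{eq:matrix}.

In the same way, $v(\det J)=\theta(U)+2\kappa(F)$, where $U$ is now the saturation of the image of $F$. Hence
\[
\E\,t^{v(\det J)}=Z_*(t)\prod_{i=m+1}^{m+n-1}\frac{1-x^i}{1-x^it^2},
\]
which gives the second formula. At $t=x$ the product in that formula telescopes to
\[
\frac{(1-x^{m+1})(1-x^{m+2})}{(1-x^n)(1-x^{n+1})},
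\]
and Proposition \ref{prop:KR} gives \eqref{eq:EZ}.
\end{proof}

\section{Computing the expectation}

\subsection{The recursion}\label{sec:rec}
Write $\one=(1,\dots,1)$. We say that a function $\varphi$ on $\Z^e$ has \emph{multiplier} $u$ if $\varphi(a+\one)=u\,\varphi(a)$ for all $a$.

The recursion uses two operators. The first sends a function $g$ on $\Z^e$ to the function on $\Z^{e+1}$ given by
\begin{equation}\label{eq:D}
(\mathcal Dg)(c_0,\dots,c_e)=\eps(c_1-c_0)\sum_{j_2,\dots,j_e}g(c_0,c_2-j_2,\dots,c_e-j_e)\prod_{i=2}^e\eps(j_i)\gb{c_i-c_{i-1}}{j_i}.
\end{equation}
The second depends on an integer $r\ge0$ and a parameter $u$, and acts on functions on $\Z^e$:
\begin{multline}\label{eq:U}
(\mathcal U_{r,u}\varphi)(b)=\sum_{z,\delta}F(\beta,z)\,\frac{u^{|z|}\,(u;q)_{r-|z|}}{(u;q)_r}\;\varphi(b_e\one-\delta)\\
\times\prod_{i=1}^{e-1}\gb{b_e-b_i+z_1+\dots+z_i-\delta_{i+1}}{\delta_i-\delta_{i+1}} .
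\end{multline}
Here $F(\beta,z)$ is as in \eqref{eq:flag}, with $\beta_1=r-b_e+b_1$ and $\beta_i=b_i-b_{i-1}$ for $i\geq2$. The sum is over $z,\delta\in\Z_{\ge0}^e$ with $0\le z_i\le\beta_i$ and $\delta_e=0$, and $|z|=\sum z_i$. The sums in \eqref{eq:D} and \eqref{eq:U} are finite, and both operators preserve multipliers.

Put $u_e=x^{em}t^{e-1}$. We define functions $w_e$ on $\Z^e\times\Z^e$, for $2\le e\le d+1$, by
\begin{equation}\label{eq:rec}
\begin{aligned}
w_2(a,b)&=\eps(a_2-a_1)\,t^{a_1}x^{mb_2},\\
\widetilde w_e(a,c)&=\mathcal D\bigl[c'\mapsto w_e(a,2a-c')\bigr](c),\\
w_{e+1}\bigl(c,(b_0,b)\bigr)&=\mathcal U_{r_e,u_e}\bigl[a\mapsto\widetilde w_e(a,c)\bigr](b),
\end{aligned}
\end{equation}
where $a,b,c'\in\Z^e$, $c\in\Z^{e+1}$ and $b_0\in\Z$. The right hand side of the last line does not depend on $b_0$. We will prove that $Z(t)=w_{d+1}(0,0)$, so that
\begin{equation}\label{eq:answer}
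\E\,\mathcal N=\frac{(1-x^{m+1})(1-x^{m+2})}{(1-x)(1-x^2)}\;w_{d+1}(0,0)\Big|_{t=x}.
\end{equation}

Since $u_e=u_{e-1}^2/u_{e-2}$, induction on $e$ gives the multipliers. The function $w_e$ has multiplier $u_{e-2}^{-1}$ in its first argument and $u_{e-1}$ in its second. The function $\widetilde w_e$ has multiplier $u_e$ in its first argument and $u_{e-1}^{-1}$ in its second.

\subsection{Proof of Theorem \ref{thm:main}}
The two operators describe summation over the following objects.

\begin{definition}
An \emph{$e$--chain} in $T\cong(K/\OO)^r$ is a sequence $H=(H_1\subset\dots\subset H_e)$ of finite submodules such that $\varpi H_e\subset H_1$. Its length vector is $\ell(H)=(\ell(H_1),\dots,\ell(H_e))$. Inclusions between $e$--chains are understood term by term.
\end{definition}

If $H$ is a chain in $T_e$, then so are $H^+$ in $T_{e-1}$ and $H^-$ in $T_{e+1}$, both defined term by term. We need two lemmas, whose proofs are given at the end of this subsection.

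\begin{lemma}\label{lem:down}
Let $L$ be an $e$--chain in $T\cong(K/\OO)^r$ and let $g$ be any function on $\Z^e$. Then
\[
g(\ell(L))=\sum_G(\mathcal Dg)(\ell(G)),
\]
where $G=(G_0\subset\dots\subset G_e)$ runs over the $(e+1)$--chains with $G_i\subset L_i$ for $1\le i\le e$.
\end{lemma}

\begin{lemma}\label{lem:up}
Let $N$ be an $e$--chain in $T\cong(K/\OO)^r$, and let $\varphi$ be a function on $\Z^e$ with multiplier $u$, where $0<u<q^{1-r}$. Then
\[
\sum_{H\supset N}\varphi(\ell(H))=(\mathcal U_{r,u}\varphi)(\ell(N)),
\]
where $H$ runs over $e$--chains. The series converges absolutely.
\end{lemma}

Assume for now that $0<t<x^{2m}$. We claim that for $2\le e\le d+1$
\begin{equation}\label{eq:claim}
Z(t)=\sum_{H\text{ an $e$--chain in }T_e}w_e\bigl(\ell(H),\ell(H^+)\bigr).
\end{equation}

\smallskip\noindent\emph{The case $e=2$.}
Let $L\subset T_2$ be the kernel of $\Theta\otimes K/\OO$, so that $\ell(L)=v(\det\Theta)$. If $L$ is finite, Lemma \ref{lem:down} for $1$--chains gives
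\begin{equation}\label{eq:expand}
t^{\ell(L)}=\sum_{\varpi H_2\subset H_1\subset H_2\subset L}\eps\bigl(\ell(H_2/H_1)\bigr)\,t^{\ell(H_1)} .
\end{equation}
By \eqref{eq:hey}, the same series taken over all $2$--chains of $T_2$ converges absolutely. Therefore \eqref{eq:expand} also holds for infinite $L$: apply it to the $\varpi^k$--torsion of $L$ and let $k\to\infty$. We may also take expectations term by term.

We have $H_2\subset L$ exactly when $C\otimes K/\OO$ vanishes on $H_2^+$. Each of the $m$ rows of $C$ restricts to a uniform element of $\Hom(H_2^+,K/\OO)$, a group of order $q^{\ell(H_2^+)}$. So this event has probability $x^{m\ell(H_2^+)}$, and \eqref{eq:claim} follows for $e=2$.

\smallskip\noindent\emph{From $e$ to $e+1$.}
Let $H$ be an $e$--chain in $T_e$ and put $a=\ell(H)$. By \eqref{eq:pm} its weight in \eqref{eq:claim} is $w_e(a,2a-\ell(H^-))$. We apply Lemma \ref{lem:down} to $L=H^-$ and $g(c')=w_e(a,2a-c')$. By \eqref{eq:pm}, the condition $G_i\subset H_i^-$ is equivalent to $G_i^+\subset H_i$. Hence
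\begin{equation}\label{eq:double}
Z(t)=\sum_H\ \sum_{G:\ (G_1^+,\dots,G_e^+)\subset H}\widetilde w_e\bigl(\ell(H),\ell(G)\bigr),
\end{equation}
where $G$ runs over $(e+1)$--chains in $T_{e+1}$.

This double series converges absolutely. Indeed $r_e$ and $r_{e+1}$ are at most $2m$, so the length vectors of $H$ and $G$ take finitely many values modulo $\one$. The general term is therefore $O\bigl(u_e^{\ell(H_e)}u_{e-1}^{-\ell(G_e)}\bigr)$. The number of chains with a given last term is bounded. Summing first over $H_e\supset G_e^+$ by \eqref{eq:hey}, and using $\ell(G_e^+)\ge\ell(G_e)$, we bound the series by a constant times
\[
\sum_{G_e}(u_e/u_{e-1})^{\ell(G_e)}=\sum_{G_e}(x^mt)^{\ell(G_e)}<\infty .
\]

We may thus sum over $H$ first in \eqref{eq:double}. By Lemma \ref{lem:up} and \eqref{eq:rec}, this inner sum is $w_{e+1}(\ell(G),\ell(G^+))$. This proves \eqref{eq:claim}.

\smallskip\noindent\emph{Rationality.}
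Since $T_{d+1}=0$, the case $e=d+1$ of \eqref{eq:claim} reads $Z(t)=w_{d+1}(0,0)$. The recursion makes sense with $q$ and $t$ as indeterminates, and its only denominators are those in \eqref{eq:U}. Hence
\begin{equation}\label{eq:Zrational}
Z(t)=\frac{Q(q,t)}{\prod_{e=2}^d(u_e;q)_{r_e}}
\end{equation}
for a Laurent polynomial $Q$ with integer coefficients which depends only on the degrees.

So far $t$ was small. But $Z(t)$ is a power series which converges for $|t|<1$. The factors of the denominator are $1-x^{em-i}t^{e-1}$ with $i<r_e\le2m$, and they do not vanish in this disc. So \eqref{eq:Zrational} holds for all $t\in(0,1)$.

Setting $t=x$ and using \eqref{eq:EZ}, we obtain \eqref{eq:answer} and the stated form of $R$, with $P$ a Laurent polynomial. Note here that the first factor in \eqref{eq:EZ} is a polynomial in $x$. Since $0\le\E\,\mathcal N\le\mu$ stays bounded as $q\to\infty$, no negative power of $x$ occurs in $P$.

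\smallskip\noindent\emph{The symmetry.}
We use the functional equation of Denef and Meuser \cite{DenefMeuser} (see also \cite{Denef}) in the following form. Let $g$ be a form of degree $D$ with integer coefficients. Suppose that one rational function $W$ satisfies $\int|g|^s=W(q,q^{-s})$ for all $p$--adic fields, the integral being over the integral points. Then $W(q^{-1},t^{-1})=t^DW(q,t)$.

By \eqref{eq:Zrational} this applies to $g=\det\Theta$, with $D=2m$. So replacing $x$ by $1/x$ multiplies the second factor of \eqref{eq:EZ} by $x^{2m}$. It multiplies the first factor by $x^{-2m}$. Hence $R(1/x)=R(x)$, and Theorem \ref{thm:main} is proved. \qed

\medskip
We now prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:down}]
The coefficient $\gb{c_i-c_{i-1}}{j_i}$ in \eqref{eq:D} counts the modules $P_i$ with $G_{i-1}\subset P_i\subset G_i$ and $\ell(G_i/P_i)=j_i$. Put $P_1=G_0$. The sum in the statement then becomes
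\[
\sum g(\ell(P))\prod_{i=1}^e\eps\bigl(\ell(G_i/P_i)\bigr),
\]
taken over all interlacing sequences
\[
\varpi G_e\subset P_1\subset G_1\subset P_2\subset G_2\subset\dots\subset P_e\subset G_e\quad\text{with}\quad G_i\subset L_i .
\]
In particular $P=(P_1,\dots,P_e)$ is an $e$--chain contained in $L$.

Fix such a chain $P$. Extend $P$ and $L$ to increasing sequences indexed by all $i\ge1$, by letting $P_{i+e}$ and $L_{i+e}$ be the preimages of $P_i$ and $L_i$ under multiplication by $\varpi$. The conditions on $G_1,\dots,G_e$ are now independent of each other:
\[
P_i\subset G_i\subset L_i\cap P_{i+1}.
\]
Each quotient $(L_i\cap P_{i+1})/P_i$ is killed by $\varpi$. By \eqref{eq:qbin}, the coefficient of $g(\ell(P))$ is $1$ if all these quotients vanish, and $0$ otherwise.

They vanish when $P=L$. Conversely, suppose that $L_i\cap P_{i+1}=P_i$ for $1\le i\le e$. Taking preimages, the same holds for all $i\geq1$. For $j>i$ we get $L_i\cap P_j\subset L_{j-1}\cap P_j=P_{j-1}$, so $L_i\cap P_j=P_i$ by induction on $j$. As $T$ is a torsion module, it is the union of the $P_j$. Therefore $L_i=P_i$, and only the term $g(\ell(L))$ remains.
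\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:up}]
Absolute convergence follows from \eqref{eq:hey}. Let $b=\ell(N)$, and let $\Lambda_i$ and $\Gamma_i$ be the preimages in $K^r$ of $N_i$ and $H_i$. We choose the lattice $\Gamma_e\supset\Lambda_e$ first, and we sort the choices according to
\[
Y=\ker\bigl(\Lambda_e/\varpi\Lambda_e\to\Gamma_e/\varpi\Gamma_e\bigr).
\]

Let $Y_0\subset\Lambda_e/\varpi\Lambda_e$ be a subspace of dimension $h$, with preimage $\widehat Y_0\subset\Lambda_e$. We have $Y\supset Y_0$ exactly when $\Gamma_e$ contains $\varpi^{-1}\widehat Y_0$, a lattice which contains $\Lambda_e$ with colength $h$. By \eqref{eq:hey}, the sum of $u^{\ell(\Gamma_e/\Lambda_e)}$ over these $\Gamma_e$ is $u^h/(u;q)_r$. M\"obius inversion and \eqref{eq:qbin} then give
\begin{equation}\label{eq:exactY}
\sum_{\Gamma_e:\ Y=Y_0}u^{\ell(\Gamma_e/\Lambda_e)}=\sum_j\eps(j)\gb{r-h}{j}\frac{u^{h+j}}{(u;q)_r}=\frac{u^h(u;q)_{r-h}}{(u;q)_r}.
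\end{equation}

The subspaces $\Lambda_i/\varpi\Lambda_e$ form a flag whose successive quotients have the dimensions $\beta_1,\dots,\beta_e$ of \eqref{eq:U}. By \eqref{eq:flag}, there are $F(\beta,z)$ subspaces $Y$ on which the induced flag has successive quotients of dimensions $z_1,\dots,z_e$. For such a $Y$, the image of $\Lambda_i$ in $\Gamma_e/\varpi\Gamma_e$ has codimension $b_e-b_i+z_1+\dots+z_i$.

It remains to choose $\Gamma_{e-1},\dots,\Gamma_1$, in this order, subject to $\Lambda_i+\varpi\Gamma_e\subset\Gamma_i\subset\Gamma_{i+1}$. Prescribe $\delta_i=\ell(\Gamma_e/\Gamma_i)$. The number of choices for $\Gamma_i$ is then
\[
\gb{b_e-b_i+z_1+\dots+z_i-\delta_{i+1}}{\delta_i-\delta_{i+1}} .
\]
Finally $\varphi(\ell(H))=u^{\ell(\Gamma_e/\Lambda_e)}\varphi(b_e\one-\delta)$, because $\varphi$ has multiplier $u$. Multiplying these counts and using \eqref{eq:exactY} with $h=|z|$, we obtain \eqref{eq:U}.
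\end{proof}

\subsection{Proof of Theorem \ref{thm:balanced}}
Multiplication by $y_0$ and $y_1$ makes $M=(\bar S_2\rightrightarrows\bar S_1)$ a representation of the Kronecker quiver over $\Fq$. It is the direct sum of the indecomposable preprojective representations
\[
M_j=\bigl(\Fq[y_0,y_1]_{(d_j-2)}\rightrightarrows\Fq[y_0,y_1]_{(d_j-1)}\bigr),
\]
of dimension vectors $(d_j-1,d_j)$. One has $\dim\Ext^1(M_i,M_j)=\max(d_i-d_j-1,0)$ by \cite[Lemma 1.1]{Szanto}. The hypothesis on the degrees therefore means that $\Ext^1(M,M)=0$.

For a direct summand $U\subset S_1$ of rank $n-1$, let $g(\bar U)$ be the dimension of
\[
\ker\bigl(\bar S_2\to(\bar S_1/\bar U)^2\bigr)=\{w\in\bar S_2\mid y_0w,\,y_1w\in\bar U\}.
\]
In Lemma \ref{lem:transv} below we show that, with $g=g(\bar U)$,
\begin{equation}\label{eq:cond}
\E\bigl[t^{\theta(U)}\mid\bar U\bigr]=t^g\prod_{i=1}^g\frac{1-x^i}{1-x^it}.
\end{equation}
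Divided by $1-t$, the right hand side vanishes at $t=\infty$ and has simple poles at $t=1,q,\dots,q^g$. Computing the residues gives
\[
t^g\prod_{i=1}^g\frac{1-x^i}{1-x^it}=(1-t)\sum_{h=0}^g\gb gh\frac{\eps(h)}{1-x^ht}.
\]

Let $N'_h$ be the number of subrepresentations of $M$ of dimension vector $(h,n-1)$. These are the pairs $(W,\bar U)$ in which $W$ is an $h$--dimensional subspace of the kernel above. So $\E\gb{g(\bar U)}{h}=N_h'/N_0'$, and
\begin{equation}\label{eq:Zstar}
Z_*(x)=(1-x)\sum_{h=0}^{2m}\frac{\eps(h)}{1-x^{h+1}}\cdot\frac{N'_h}{N'_0}.
\end{equation}

We check that $N_h'=N_h$. By \cite[Theorem 4.1]{Szanto}, the number of subrepresentations of $M_j$ of dimension vector $(a,b)$ is $\gamma_{d_j}(a,b)$. To pass to direct sums we use a standard argument; compare \cite{CEFR}. The subrepresentations of $M'\oplus M''$ with projection $B'\subset M'$ and intersection $B''\subset M''$ correspond to the elements of $\Hom(B',M''/B'')$. The category is hereditary, so $\Ext^1(B',M''/B'')$ is a quotient of $\Ext^1(M',M'')$, which is zero here. The dimension of $\Hom(B',M''/B'')$ is therefore given by the Euler form
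\[
\langle(a,b),(a',b')\rangle=aa'+(b-2a)b'.
\]
Induction on the number of summands gives \eqref{eq:Nh}.

By Proposition \ref{prop:castling},
\[
Z(x)=Z_*(x)\,\frac{(1-x^n)(1-x^{n+1})}{(1-x^{m+n})(1-x^{m+n+1})}.
\]
Together with \eqref{eq:EZ} and \eqref{eq:Zstar}, this proves the theorem. \qed

\begin{lemma}\label{lem:transv}
If $\Ext^1(M,M)=0$, then \eqref{eq:cond} holds.
\end{lemma}

\begin{proof}
Choose a decomposition $S_1=U_0\oplus V$ in which $U_0$ lifts $\bar U$. Write $\iota_0:S_2\to U_0^2$ and $\Theta_0:S_2\to V^2$ for the components of $\iota$. Conditionally on $\bar U$, the summand $U$ is the graph of $\varpi A$, with $A\in\Hom(U_0,V)$ uniform. By \eqref{eq:theta}, $\theta(U)$ is the valuation of the determinant of $\Theta_0-\varpi(A\oplus A)\iota_0$.

Choose bases of $S_2$ and $V^2$ in which $\bar\Theta_0=\operatorname{diag}(1_{2m-g},0_g)$. Then
\[
\Theta_0-\varpi(A\oplus A)\iota_0=\begin{pmatrix}1+\varpi B_{11}&\varpi B_{12}\\ \varpi B_{21}&\varpi B_{22}\end{pmatrix},
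\]
where the $B_{ij}$ are affine functions of $A$ with integral coefficients. Taking the Schur complement,
\[
\theta(U)=g+v(\det\Phi(A)),\qquad\Phi(A)=B_{22}-\varpi B_{21}(1+\varpi B_{11})^{-1}B_{12}.
\]

We claim that the linear part of $B_{22}$ is surjective. Modulo $\varpi$ and up to sign, it sends $\bar A$ to the map $\ker\bar\Theta_0\to\operatorname{coker}\bar\Theta_0$ induced by $(\bar A\oplus\bar A)\iota_0$. Any map between these two spaces is induced by some $\phi:\bar S_2\to\bar V^2\subset\bar S_1^2$. The group $\Ext^1(M,M)$ is the cokernel of
\[
\End(\bar S_2)\oplus\End(\bar S_1)\to\Hom(\bar S_2,\bar S_1^2),\qquad(\alpha,\beta)\mapsto(\beta\oplus\beta)\iota-\iota\alpha,
\]
so we can write $\phi=(\beta\oplus\beta)\iota-\iota\alpha$. Let $\bar A$ be the $\bar V$--component of $\beta|_{\bar U}$. For $w\in\ker\bar\Theta_0$ we have $\iota w\in\bar U^2$. Projecting to $\bar V^2$ gives
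\[
\phi(w)=(\bar A\oplus\bar A)\iota_0w-\bar\Theta_0\alpha w ,
\]
which proves the claim.

We may therefore take the entries of $B_{22}$ as part of a system of integral affine coordinates on $\Hom(U_0,V)$. Once the other coordinates are fixed, $\Phi$ is the identity of $\OO^{g\times g}$ plus $\varpi$ times a $1$--Lipschitz map. Such a map is a bijective isometry, so it preserves Haar measure. Hence $\Phi(A)$ is a uniform $g\times g$ matrix, and \eqref{eq:matrix} gives \eqref{eq:cond}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:CY}}
For small degrees it is quicker to carry out one step of the descent and then sum directly. Lemma \ref{lem:S} below gives, for every multidegree and small $t$,
\begin{equation}\label{eq:onestep}
Z(t)=\frac1{(xt;x)_{2m}}\sum_{G\subset T_3}q^{m\ell(G)}\,(x^m;q)_{\rk G}\;u_2^{\ell(G^+)}\,(t^{-1};q)_{\rk G^+}\,(x;x)_{2m-\rk G^+},
\end{equation}
where $G$ runs over the finite submodules of $T_3$.

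In our four cases $m=2$ and $r_3\le2$. Write $G\cong\OO/\varpi^a\oplus\OO/\varpi^b$ with $a\ge b\ge0$, and call $(a,b)$ its type.

For $(2,2,2,2)$ we have $T_3=0$. For $(2,2,3)$ we have $T_3=K/\OO$. There is one $G$ of each type $(a,0)$, and $G^+$ has type $(a,a)$.

For $(3,3)$ and $(2,4)$ we have $T_3\cong(K/\OO)^2$. The number of $G$ of type $(a,b)$ is $1$ if $a=b$, and $(q+1)q^{a-b-1}$ otherwise. In the case $(3,3)$, the module $G^+\cong G^2$ has type $(a,a,b,b)$. In the case $(2,4)$, an integral change of the variables $y_0,y_1$ brings the generators of $G$ to $\varpi^{-a}y_0$ and $\varpi^{-b}y_1$. So $G^+$ has type $(a,a,b)$.

We sum the geometric series in \eqref{eq:onestep}, treating $\rk G=0,1,2$ separately. The result is a rational function of $t$, which we evaluate at $t=x$. By \eqref{eq:EZ},
\[
\E\,\mathcal N=\frac{1-x}{1-x^5}\Bigl((1+x^2)(1+x+x^2)+B\Bigr),
\]
where $B$ is given by
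\begin{align*}
(2,2,2,2):&\quad 0,\\
(2,2,3):&\quad \frac{x^5(1-x^2)}{1-x^8},\\
(3,3):&\quad \frac{x^4(1+x)(1-x^2)}{1-x^7}+\frac{x^6(1-x^3)(1-x^4)}{(1-x^7)(1-x^8)},\\
(2,4):&\quad \frac{x^4(1+x)(1-x^2)}{1-x^7}-\frac{x^5(1-x)(1-x^3)(1+x^8)}{(1-x^7)(1-x^{11})}.
\end{align*}
Reducing to a common denominator gives the stated values. \qed

\begin{lemma}\label{lem:S}
Formula \eqref{eq:onestep} holds for $0<t<x^{2m}$.
\end{lemma}

\begin{proof}
Summing over $H_1$ in \eqref{eq:expand} by \eqref{eq:qbin}, we get the identity
\[
y^{\ell(L)}=\sum_{G\subset L}y^{\ell(G)}(y^{-1};q)_{\rk G}
\]
for every finite module $L$ and every $y\neq0$. In the same way, \eqref{eq:claim} for $e=2$ and \eqref{eq:pm} give
\[
Z(t)=\sum_{H\subset T_2}u_2^{\ell(H)}\,(t^{-1};q)_{\rk H}\;q^{m\ell(H^-)} .
\]
Expand the last factor by the identity above, with $y=q^m$ and $L=H^-$. The double series converges absolutely, by the estimate used for \eqref{eq:double}. It remains to sum $u_2^{\ell(H)}(t^{-1};q)_{\rk H}$ over $H\supset G^+$, for fixed $G$.

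Put $s=\rk G^+$, and write $(t^{-1};q)_{\rk H}=\sum_{Y\subset H[\varpi]}\eps(\dim Y)\,t^{-\dim Y}$. By \eqref{eq:flag}, the number of subspaces $Y\subset T_2[\varpi]$ with $\dim(Y\cap G^+)=i$ and $\dim Y=i+j$ is
\[
\gb si\gb{2m-s}jq^{(s-i)j}.
\]
For each of them, \eqref{eq:hey} shows that the sum of $u_2^{\ell(H)}$ over $H\supset G^++Y$ is $u_2^{\ell(G^+)+j}/(xt;x)_{2m}$. Since $\eps(i+j)=\eps(i)\eps(j)q^{ij}$, the sums over $i$ and $j$ separate. By \eqref{eq:qbin} they equal $(t^{-1};q)_s$ and $(x^{2m-s};q)_{2m-s}=(x;x)_{2m-s}$ respectively. This gives \eqref{eq:onestep}.
\end{proof}

\begin{remark}
For $m=1$, formula \eqref{eq:onestep} has one term for two quadrics and is a geometric series for the cubic surface. It returns the two values of Example \ref{ex:known}, as does Theorem \ref{thm:balanced}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AEKR} R.~Ait El Manssour, Y.~El Maazouz, E.~Kaya and K.~Rose, \emph{Lines on $p$-adic and real cubic surfaces}, Abh. Math. Semin. Univ. Hambg. 93 (2023).

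\bibitem{AEML} R.~Ait El Manssour and A.~Lerario, \emph{Probabilistic enumerative geometry over $p$-adic numbers: linear spaces on complete intersections}, Ann. H. Lebesgue 5 (2022), 1329--1360.

\bibitem{BLLP} S.~Basu, A.~Lerario, E.~Lundberg and C.~Peterson, \emph{Random fields and the enumerative geometry of lines on real and complex hypersurfaces}, Math. Ann. 374 (2019).

\bibitem{BGP} I.~N.~Bernstein, I.~M.~Gelfand and V.~A.~Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys 28 (1973).

\bibitem{BCFG} M.~Bhargava, J.~Cremona, T.~Fisher and S.~Gajovi\'c, \emph{The density of polynomials of degree $n$ over $\Z_p$ having exactly $r$ roots in $\Qp$}, Proc. Lond. Math. Soc. 124 (2022), 713--736.

\bibitem{BKL} P.~B\"urgisser, A.~Kulkarni and A.~Lerario, \emph{Nonarchimedean integral geometry}, arXiv:2206.03708.

\bibitem{Caruso} X.~Caruso, \emph{Where are the zeroes of a random $p$-adic polynomial?}, Forum Math. Sigma 10 (2022), e55.

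\bibitem{CEFR} G.~Cerulli Irelli, F.~Esposito, H.~Franzen and M.~Reineke, \emph{Cell decompositions and algebraicity of cohomology for quiver Grassmannians}, Adv. Math. 379 (2021).

\bibitem{DebarreManivel} O.~Debarre and L.~Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. 312 (1998), 549--574.

\bibitem{Denef} J.~Denef, \emph{Report on Igusa's local zeta function}, S\'eminaire Bourbaki, Exp.~741, Ast\'erisque 201--203 (1991), 359--386.

\bibitem{DenefMeuser} J.~Denef and D.~Meuser, \emph{A functional equation of Igusa's local zeta function}, Amer. J. Math. 113 (1991), 1135--1152.

\bibitem{Evans} S.~N.~Evans, \emph{The expected number of zeros of a random system of $p$-adic polynomials}, Electron. Commun. Probab. 11 (2006), 278--290.

\bibitem{KL} A.~Kulkarni and A.~Lerario, \emph{$p$-adic integral geometry}, SIAM J. Appl. Algebra Geom. 5 (2021).

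\bibitem{LMV} S.~Lee, J.~Maglione and C.~Voll, \emph{Strong uniformity of integral representation zeta functions of forest quivers}, arXiv:2612.05568.

\bibitem{LV} S.~Lee and C.~Voll, \emph{Zeta functions of integral nilpotent quiver representations}, arXiv:2006.12346.

\bibitem{LT} A.~Libgober and J.~Teitelbaum, \emph{Lines on Calabi--Yau complete intersections, mirror symmetry, and Picard--Fuchs equations}, Int. Math. Res. Not. (1993), 29--39.

\bibitem{Loeser} F.~Loeser, \emph{Motivic zeta functions for prehomogeneous vector spaces and castling transformations}, arXiv:math/0111215.

\bibitem{Szanto} Cs.~Sz\'ant\'o, \emph{On the cardinalities of Kronecker quiver Grassmannians}, Math. Z. 269 (2011); arXiv:0903.1928.

\bibitem{Wood} M.~M.~Wood, \emph{The distribution of sandpile groups of random graphs}, J. Amer. Math. Soc. 30 (2017), 915--958.

\end{thebibliography}
\end{document}
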